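\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ap}{Ap}
\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\Fr}{F}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title[The residue of $3$-generated numerical semigroups]{A short proof of the periodicity of the residue for $3$-generated numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herzog, Hibi and Stamate proved that the residue of $\langle j,j+a,j+b\rangle$, i.e.\ the colength of its canonical trace ideal, is periodic in $j$ beyond an explicit bound. We give a short elementary proof, with the same bound, which also yields the residue in closed form. It uses no defining ideals, no free resolutions and no earlier results on shifted families.

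The same computation gives their formula for the canonical trace ideal of a $3$-generated numerical semigroup, and their classification of the nearly Gorenstein ones.
\end{abstract}

\maketitle

\section*{Introduction}

Let $H$ be a numerical semigroup, $K$ a field, and $\omega_R$ the canonical module of $R=K[H]$. The images of all homomorphisms $\omega_R\to R$ generate the canonical trace ideal $\tr(\omega_R)$, studied in \cite{HHS}. Its colength is the residue $\res(H)$. This number is zero exactly when $R$ is Gorenstein, and $H$ is called nearly Gorenstein when it is at most one.

Fix integers $0<a<b$, and put $D=\gcd(a,b)$ and $H_j=\langle j,j+a,j+b\rangle$. Herzog, Hibi and Stamate \cite[Theorem 3.2]{HHS-res} showed that
\[
\res(H_j)=\res(H_{j+b})\quad\text{for } j>2k_{a,b},\qquad
k_{a,b}=\max\Big\{b\Big(\frac{b-a}{D}-1\Big),\frac{ab}{D}\Big\}.
\]
Their proof, the only one we know of, has two stages. First they express the residue in terms of the structure matrix of the semigroup, by means of Herzog's description of the defining ideal \cite{He}, the Hilbert--Burch theorem and \cite[Corollary 3.4]{HHS}. Then they follow this matrix along the family, with the symmetric members treated apart, by means of three results of Stamate \cite[Theorems 2.2 and 3.1, Proposition 4.2]{St}. More recently, Stamate and Strazzanti \cite{StSt} showed that, for any number of generators, the nearly Gorenstein property is eventually periodic. They also showed that with four generators the residue need not be.

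In this paper we replace both stages by a direct count. For a suitable integer $\delta$, the residue is the number of $h\in H$ for which neither $h-\delta$ nor $h+\delta$ lies in $H$. The factorizations of these elements fill a box in $\NN^3$, and for $H_j$ the sides of the box can be written down at once.

The paper is organized as follows. Section~\ref{sec:trace} contains the definitions and the description of the trace in terms of $\delta$ (Lemma~\ref{lem:pairs}). In Section~\ref{sec:three} we find the box (Proposition~\ref{prop:box}). From it we recover the trace formula and the classification in \cite[Proposition 2.1, Theorem 2.3]{HHS-res}; an existence statement needed for these two results is proved in the Appendix. In Section~\ref{sec:shift} we prove the periodicity theorem in the sharper form
\[
\res(H_j)=\frac{a(b-a)}{D^2}\,\min\Big\{r,\frac bD-r\Big\}\qquad (j>2k_{a,b}),
\]
where $r$ solves a linear congruence modulo $b/D$ (Theorem~\ref{thm:main}). Its proof depends only on Lemma~\ref{lem:pairs} and Proposition~\ref{prop:box}, and the symmetric case needs no separate treatment.

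Several ingredients are known, although we prove them all. The L-shaped picture of the Ap\'ery set for three generators is classical, see Brauer and Shockley \cite{BS}, Wong and Coppersmith \cite{WC}, and R\"odseth \cite{Ro}. Lemma~\ref{lem:pairs} is a variant of the computation by which Moscariello and Strazzanti \cite[Proposition 1.1]{MoSt} characterize nearly Gorenstein semigroups. The link between the pseudo-Frobenius numbers and the structure matrix is found in \cite{NNW}. The relations of $H_j$ were studied in \cite{St}, and its Ap\'ery set in \cite{OP}. Our contribution is to read the residue directly from the L-shape, under a hypothesis that does not require any relation to be shown minimal.

\section{The canonical trace ideal and the Ap\'ery set}
\label{sec:trace}

Let $H$ be a numerical semigroup, that is, a submonoid of $\NN$ with finite complement. Put $M=H\setminus\{0\}$ and $\Fr(H)=\max(\ZZ\setminus H)$. For integers $u,v$ we write $u\leq_H v$ if $v-u\in H$. The maximal elements of $\ZZ\setminus H$ for this order are the {\em pseudo-Frobenius numbers}, and they form the set $\PF(H)$. An integer lies outside $H$ if and only if it is $\leq_H$ one of them. If there is only one, $H$ is {\em symmetric}.

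We use the standard translation of the trace into the language of semigroups, as in \cite[Section 1]{HHS-res}. The canonical ideal of $H$ and its inverse are
\[
\Omega_H=\bigcup_{f\in\PF(H)}(H-f)=\{u\in\ZZ: -u\notin H\},\qquad
\Omega_H^{-1}=\{v\in\ZZ: v+\Omega_H\subseteq H\}.
\]
The {\em trace} and the {\em residue} of $H$ are
\[
\tr(H)=\Omega_H+\Omega_H^{-1},\qquad \res(H)=|H\setminus\tr(H)|.
\]
The trace is an ideal of $H$, and it contains $0$ precisely when $\Omega_H$ is a translate of $H$. Hence $\res(H)=0$ if and only if $H$ is symmetric, and $\res(H)=1$ if and only if $\tr(H)=M$.

For $n\in M$, the {\em Ap\'ery set} $\Ap(H,n)=H\setminus(n+H)$ consists of the least element of $H$ in each class modulo $n$, so it has $n$ elements. Every integer is uniquely of the form $xn+w$ with $x\in\ZZ$ and $w\in\Ap(H,n)$, and
\begin{equation}
\label{eq:member}
xn+w\in H\iff x\geq0.
\end{equation}

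\begin{Lemma}
\label{lem:pairs}
Let $w,w'\in\Ap(H,n)$, possibly equal, and suppose that every element of $\Ap(H,n)$ is $\leq_H w$ or $\leq_H w'$. Then, with $\delta=w-w'$,
\[
\tr(H)=\{h\in H: h-\delta\in H\ \text{ or }\ h+\delta\in H\}.
\]
\end{Lemma}

\begin{proof}
By \eqref{eq:member}, the numbers $f=w-n$ and $f'=w'-n$ lie outside $H$, and every integer outside $H$ is $\leq_H$ one of them. Thus $\Omega_H=(H-f)\cup(H-f')$, and $v\in\Omega_H^{-1}$ if and only if both $v-f$ and $v-f'$ belong to $H$. Since $\Omega_H^{-1}+H=\Omega_H^{-1}$, the trace is the union of these pairs $\{v-f,v-f'\}$. They are exactly the pairs $\{h,h+\delta\}$ contained in $H$.
\end{proof}

\section{Semigroups with three generators}
\label{sec:three}

Let $H=\langle n_1,n_2,n_3\rangle$, where the $n_i$ are positive integers, in any order, with greatest common divisor $1$. Indices are read modulo $3$.

Consider integers $(a_1,a_2,a_3;b_1,b_2,b_3)$, all positive except that $a_2$ may be zero, and put $c_i=a_i+b_i$. We call this system {\em admissible} if
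\begin{equation}
\label{eq:rel}
c_1n_1=b_2n_2+a_3n_3,\qquad c_2n_2=a_1n_1+b_3n_3,\qquad c_3n_3=b_1n_1+a_2n_2,
\end{equation}
and
\begin{equation}
\label{eq:area}
n_1=c_2a_3+b_2b_3.
\end{equation}
Any two of the relations \eqref{eq:rel} imply the third. Indeed, they say that the following three differences have a common value:
\begin{equation}
\label{eq:delta}
\delta:=a_1n_1-b_2n_2=a_2n_2-b_3n_3=a_3n_3-b_1n_1.
\end{equation}

\begin{Proposition}
\label{prop:box}
Given an admissible system, let $d_i=\min\{a_i,b_i\}$. Then
\[
\tr(H)=\bigcup_{i=1}^3(d_in_i+H)\qquad\text{and}\qquad \res(H)=d_1d_2d_3.
\]
\end{Proposition}

\begin{proof}
Write $\pi(y,z)=yn_2+zn_3$, and let $L\subset\NN^2$ be the union of two rectangles
\begin{equation}
\label{eq:L}
L=\{(y,z): y<c_2,\ z<a_3\}\ \cup\ \{(y,z): y<b_2,\ z<c_3\}.
\end{equation}
A point $(y,z)\in\NN^2\setminus L$ is coordinatewise at least $(b_2,a_3)$, $(c_2,0)$ or $(0,c_3)$, so $\pi(y,z)\in n_1+H$ by \eqref{eq:rel}. Hence $\Ap(H,n_1)\subseteq\pi(L)$. As $|L|=n_1$ by \eqref{eq:area}, the map $\pi$ is a bijection from $L$ onto $\Ap(H,n_1)$. Lemma~\ref{lem:pairs} therefore applies to the values at the two corners,
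\begin{equation}
\label{eq:corners}
w=\pi(c_2-1,a_3-1),\qquad w'=\pi(b_2-1,c_3-1),
\end{equation}
and $w-w'=a_2n_2-b_3n_3=\delta$.

Let $h=x_1n_1+x_2n_2+x_3n_3$ with $x_i\in\NN$. By \eqref{eq:delta}, we have $h-\delta\in H$ if some $x_i\geq a_i$, and $h+\delta\in H$ if some $x_i\geq b_i$. So $h\in\tr(H)$ if some $x_i\geq d_i$. If instead $x_i<d_i$ for all $i$, then in
\begin{align*}
h-\delta&=(x_1-a_1)n_1+\pi(x_2+b_2,\,x_3),\\
h+\delta&=(x_1-b_1)n_1+\pi(x_2,\,x_3+a_3)
\end{align*}
both coefficients of $n_1$ are negative and both points lie in $L$. By \eqref{eq:member} neither number is in $H$, so $h\notin\tr(H)$. This proves the formula for the trace.

Finally, the $d_1d_2d_3$ triples with $0\leq x_i<d_i$ give distinct elements $h$, because $(x_2,x_3)$ lies in $L$ and is thus determined by the class of $h$ modulo $n_1$.
\end{proof}

The reader interested only in periodicity may now go to Section~\ref{sec:shift}.

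For an admissible system, the solutions of the linear equations \eqref{eq:rel} in $n_1,n_2,n_3$ are the multiples of the vector $(c_{i+1}a_{i+2}+b_{i+1}b_{i+2})_{i=1,2,3}$. Hence \eqref{eq:area} gives
\begin{equation}
\label{eq:gens}
n_i=c_{i+1}a_{i+2}+b_{i+1}b_{i+2}\qquad(i=1,2,3).
\end{equation}
It follows that an admissible system with positive entries stays admissible when all indices are permuted cyclically. It also stays admissible when the indices $2$ and $3$ are exchanged and, at the same time, so are the letters $a$ and $b$.

The next statement is classical, see \cite{He} and \cite{NNW}. We prove it in the Appendix.

\begin{Proposition}
\label{prop:exist}
If $H$ is not symmetric, it has an admissible system with positive entries. In such a system, $c_in_i$ is the least positive multiple of $n_i$ in $\langle n_{i+1},n_{i+2}\rangle$, and \eqref{eq:rel} gives its only expression in that semigroup.
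\end{Proposition}

Thus the $a_i$ and $b_i$ are the exponents in the structure matrix of $H$, and Proposition~\ref{prop:box} contains \cite[Proposition 2.1]{HHS-res}. The classification follows as well.

\begin{Theorem}[{\cite[Theorem 2.3]{HHS-res}}]
\label{thm:ng}
The $3$-generated numerical semigroups with $\tr(H)=M$ are exactly the following, where $a,b,c$ are positive integers:
\begin{enumerate}
\item[{\em (i)}] $\langle ab+b+1,\,b+c+1,\,ac+a+c\rangle$ with $\gcd(b+c+1,ab-c)=1$;
\item[{\em (ii)}] $\langle bc+b+1,\,ca+c+1,\,ab+a+1\rangle$ with $\gcd(bc+b+1,ca+c+1)=1$.
\end{enumerate}
Their Frobenius numbers are $abc+bc-b-1+\max\{0,ab-c\}$ and $2abc-2$, respectively.
\end{Theorem}

\begin{proof}
By Propositions~\ref{prop:box} and~\ref{prop:exist}, $\res(H)=1$ if and only if $H$ has a positive admissible system in which $a_i=1$ or $b_i=1$ for each $i$. By the symmetries above, we may take the system to be
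\[
(1,a,b;\,c,1,1)\qquad\text{or}\qquad(1,1,1;\,a,b,c).
\]
Conditions \eqref{eq:rel} and \eqref{eq:area} together are equivalent to \eqref{eq:gens}, which gives the generators in (i) and (ii), respectively. In (i) we have $n_3=(a+1)n_2-n_1$ and $n_1-n_2=ab-c$. In (ii) we have $n_3=(a+1)n_1-bn_2$. So in both cases the stated condition says that $\gcd(n_1,n_2,n_3)=1$.

By \eqref{eq:member} and \eqref{eq:corners}, $\Fr(H)=\max\{w,w'\}-n_1$, where $w-w'=\delta$. In (i), $w'-n_1=bn_3-n_1=abc+bc-b-1$ and $\delta=ab-c$. In (ii), $w-n_1=bn_2-n_1=abc-1=-\delta$. The two formulas follow.
\end{proof}

\begin{Remark}
In the arXiv version of \cite{HHS-res}, the condition in (i) is misprinted as $\gcd(b+c-1,ab-c)=1$. That condition holds for $(a,b,c)=(4,1,1)$, where the generators are $6,3,9$.
\end{Remark}

\section{A formula for the residue in a shifted family}
\label{sec:shift}

As in \cite{HHS-res}, if the elements of a nonzero submonoid of $\NN$ have greatest common divisor $g$, its residue is by definition that of the numerical semigroup obtained on dividing by $g$. For $0<a<b$ and $D=\gcd(a,b)$ we set
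\[
p=a/D,\qquad q=(b-a)/D,\qquad m=p+q=b/D.
\]
Then $\gcd(p,m)=1$ and $k_{a,b}=b\max\{p,q-1\}$.

\begin{Theorem}
\label{thm:main}
Let $H_j=\langle j,j+a,j+b\rangle$ with $j>2k_{a,b}$. Put $g=\gcd(j,a,b)$, and define $r\in\{1,\dots,m\}$ by $rp\equiv j/g\pmod m$. Then
\[
\res(H_j)=pq\,\min\{r,m-r\}.
\]
In particular, $\res(H_j)=\res(H_{j+b})$ for all $j>2k_{a,b}$.
\end{Theorem}

\begin{proof}
Put $e=D/g$. After division by $g$ the generators are
\[
n_1=j/g,\qquad n_2=n_1+ep,\qquad n_3=n_1+em.
\]
Write $n_1=ms+rp$ with $s\in\ZZ$. Then
\begin{equation}
\label{eq:shift}
(r+s+e)\,n_1=rn_2+sn_3,\qquad mn_2=qn_1+pn_3.
\end{equation}
Since $g\leq D$, we have $n_1>2m\max\{p,q-1\}$. From $ms\geq n_1-mp>mp$ we get $s>p$. From $m(r+s)\geq n_1>2m(q-1)$ we get $r+s\geq2q-1$, hence $r+s+e-q\geq q$. By \eqref{eq:shift} and $n_1=ms+rp$, the system
\[
(a_1,a_2,a_3;\,b_1,b_2,b_3)=(q,\ m-r,\ s;\ \ r+s+e-q,\ r,\ p)
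\]
is therefore admissible, with $d_1=q$, $d_2=\min\{r,m-r\}$ and $d_3=p$. Proposition~\ref{prop:box} gives the formula.

Replacing $j$ by $j+b$ leaves $g$ unchanged and adds $em$ to $j/g$, so it leaves $r$ unchanged.
\end{proof}

The formula sharpens the estimate $\res(H_j)<8b^3/(27D^3)$ of \cite[Corollary 3.4]{HHS-res}. It also identifies the symmetric members of the family in this range, which were first determined in \cite[Theorem 3.1]{St}.

\begin{Corollary}
For $j>2k_{a,b}$, one has $\res(H_j)=0$ if and only if $m$ divides $j/\gcd(j,a,b)$. Moreover,
\[
\res(H_j)\leq pq\lfloor m/2\rfloor\leq \frac{b^3}{8D^3},
\]
and the first inequality is an equality for infinitely many $j$.
\end{Corollary}

\begin{proof}
The residue vanishes exactly when $r=m$. The inequalities follow from $\min\{r,m-r\}\leq\lfloor m/2\rfloor$ and $pq\leq m^2/4$. As $j$ runs through the large multiples of $D$, every value of $r$ occurs infinitely often.
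\end{proof}

\begin{Example}
For $j>20$, the residue of $\langle j,j+2,j+5\rangle$ is $0,12,6,6,12$ according as $j\equiv0,1,2,3,4\pmod5$. For $H=\langle21,23,26\rangle$ we have $r=s=3$ and $\delta=-6$. The elements $h\in H$ with $h-6\notin H$ and $h+6\notin H$ are the twelve numbers in $\{0,21,42\}+\{0,23\}+\{0,26\}$.
\end{Example}

\appendix
\section{Existence of admissible systems}

The argument below is a version of the usual proof that the Ap\'ery set is L-shaped, cf.\ \cite{BS}, \cite{WC}.

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Call two points of $\NN^2$ {\em congruent}, written $\equiv$, if their values under $\pi(y,z)=yn_2+zn_3$ agree modulo $n_1$. For each element of $\Ap(H,n_1)$ choose the point of $\NN^2$ with that value and with least $z$. Let $L$ be the set of the $n_1$ chosen points. Every $P\in\NN^2$ is congruent to exactly one $P^*\in L$, and $\pi(P)\geq\pi(P^*)$.

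If $P\leq Q$ coordinatewise and $Q\in L$, then $P\in L$. Indeed, $\pi(P)\in\Ap(H,n_1)$, and if some $P'$ had the same value and smaller $z$, then $Q-P+P'$ would contradict the choice of $Q$.

Let $P$ be a minimal point of $\NN^2\setminus L$. No coordinate is positive in both $P$ and $P^*$, since lowering it by one in both would give two distinct congruent points of $L$. In particular, a minimal point off the axes is congruent to $(0,0)$. There is at most one such point, since lowering the first coordinates of two of them would give the same contradiction. If there were none, $L$ would be a rectangle, and Lemma~\ref{lem:pairs} with $w=w'$ would give $\res(H)=0$.

So there are three minimal points, which we name $(c_2,0)$, $(0,c_3)$ and $(b_2,a_3)$. Here $0<b_2<c_2$ and $0<a_3<c_3$, and $L$ is the set \eqref{eq:L}. By the previous paragraph,
\[
(b_2,a_3)\equiv(0,0),\qquad c_2n_2=a_1n_1+b_3n_3,\qquad c_3n_3=b_1n_1+a_2n_2,
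\]
for some integers $a_1,b_1\geq0$, $0\leq b_3<c_3$ and $0\leq a_2<c_2$. Hence $(c_2-b_2,0)\equiv(0,a_3+b_3)$. The first of these two points is in $L$, so the second is not, that is, $a_3+b_3\geq c_3$. It follows that
\[
(c_2-b_2,\,0)\equiv(a_2,\ a_3+b_3-c_3).
\]
Now both points are in $L$, so they coincide. Thus $c_2=a_2+b_2$ and $c_3=a_3+b_3$, and in particular $a_2,b_3>0$. This proves the last two relations in \eqref{eq:rel}, and hence the first, with $c_1=a_1+b_1$. Counting the points of $L$ gives \eqref{eq:area}.

If $a_1=0$ or $b_1=0$, then $-\delta\in H$ or $\delta\in H$ by \eqref{eq:delta}. Lemma~\ref{lem:pairs}, applied to the corners \eqref{eq:corners}, would then give $0\in\tr(H)$, contrary to the hypothesis. So all six entries are positive.

For the second assertion, take any positive admissible system, with its set $L$ from \eqref{eq:L}. By cyclic symmetry we may assume $i=2$. Suppose $yn_2=xn_1+zn_3$ with $0<y\leq c_2$ and $x,z\geq0$. If $z\geq c_3$, then
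\[
(y-a_2)n_2=(x+b_1)n_1+(z-c_3)n_3\in n_1+H.
\]
This forces $0<y-a_2<c_2$, so $(y-a_2,0)\in L$, which contradicts $\pi(L)=\Ap(H,n_1)$. Hence $(0,z)\in L$, and the congruent point $(y,0)$ is not in $L$. Therefore $y=c_2$. Then $(0,z)$ and $(0,b_3)$ are congruent points of $L$, so $z=b_3$ and $x=a_1$.
\end{proof}

\end{document}
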